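\documentclass[10pt,aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Amp}{\mathcal{A}}
\newcommand{\Ker}{\mathcal{K}}
\newcommand{\Pro}{\mathcal{P}}
\newcommand{\Dis}{\mathcal{D}}
\newcommand{\Ham}{\mathcal{H}}

\begin{document}

\title{Time ordering to all orders in pulsed quantum nonlinear optics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat time ordering to all orders in pulsed spontaneous parametric down-conversion (SPDC) and four wave mixing (SFWM), in waveguides with negligible group velocity dispersion. If the first order joint spectral amplitude is factorable we sum the Magnus series in closed form, for frequency conversion (FC) as well, and show that its radius of convergence is exactly $\pi$. We then solve the high gain limit for arbitrary group velocities with nonzero walk-off and a broad class of pumps and nonlinearity profiles. At gain $g$ the squeezing parameters are $r_n=gS-(n+\frac12)\theta+O(g^{-1/2})$ and the Schmidt modes become Hermite-Gauss functions, with $S$ and $\theta$ given by ordinary differential equations. The Schmidt number tends to $\coth\theta>1$, and not to one as it does when time ordering is ignored. For symmetric group velocity matching the discrepancy grows as the phase matching is made broader.
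\end{abstract}

\maketitle

\section{Introduction}
\noindent Spontaneous parametric down-conversion (SPDC) and spontaneous four wave mixing (SFWM) are the usual sources of pulsed twin beams, and frequency conversion (FC) is the usual way to move such pulses between bands. With an undepleted pump each has a quadratic Hamiltonian, but the Hamiltonians at different times do not commute. The joint spectral amplitude (JSA) of first order perturbation theory is therefore reliable only at low gain, whereas many sources now operate with large numbers of photons per mode.

Quesada and Sipe \cite{qs14} addressed this problem with the Magnus expansion (ME). They reduced the third order correction to the JSA to quadrature. They also showed that the second and third order terms vanish for a flat phase matching function, and conjectured that all higher ones do; Donohue et al. \cite{donohue} reached this conclusion for FC. The low order terms were later applied to specific sources \cite{qs15}. Lipfert et al. \cite{lipfert} compared them with the exact solution for a monochromatic pump, and gave a sufficient condition for convergence. For pulsed pumps, exact Green functions are known in special cases, such as a pump that travels with one of the other fields \cite{reddy}. Classical modes trapped by a pump pulse have also long been known \cite{sukh}. Otherwise the time ordered, high gain problem has mostly been studied numerically \cite{christ,q20,houde,shar20,kumar}.

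The analytic picture commonly used at high gain ignores time ordering \cite{shar15,demontigny}. In it each squeezing parameter is proportional to the pump amplitude, so the strongest mode takes over and the Schmidt number tends to one. The recent simulations of Kumar et al. \cite{kumar} show that the behavior at high gain in fact depends strongly on the group velocities. To our knowledge the true limit has not been determined.

In this paper we replace the third order description by two results that hold to all orders. The first is the sum of the ME for factorable sources, with its exact radius of convergence. The second, which is our main result, gives the squeezing parameters and Schmidt modes, and hence the Schmidt decomposition of the JSA, in the limit of high gain. No truncation of the series for the JSA reproduces this limit. We keep the Hamiltonian of Ref.~\cite{qs14}, but restrict it to linear dispersion relations.

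In Section \ref{sec:eom} we write the equations of motion. In Section \ref{sec:fact} we sum the ME. In Section \ref{sec:high} we state and prove the high gain result. In Section \ref{sec:broad} we evaluate it for the two standard kinds of group velocity matching and return to the question of broad phase matching. Section \ref{sec:end} contains our conclusions.

\section{Properties of the exact evolution}\label{sec:eom}
\noindent Type II SPDC, and SFWM when phase modulation and pump dispersion are neglected, are described by \cite{qs14}
\begin{align}
H_I(t)&=\hbar\int d\omega_ad\omega_bd\omega_p\,e^{i\Delta t}F\,a^\dagger(\omega_a)b^\dagger(\omega_b)+\text{h.c.},\nonumber\\
F&\propto\alpha(\omega_p)\int_0^L dz\,\chi(z)e^{-i\Delta k z}.
\end{align}
Here $\Delta=\omega_a+\omega_b-\omega_p$, $\Delta k$ is the wave vector mismatch, $\alpha$ is the pump spectrum, and $\chi$ is the effective nonlinearity profile. A uniform $\chi$ gives the sinc phase matching function.

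We take each wave vector to be linear in frequency, with positive group velocities $v_a,v_b,v_p$, and absorb any constant mismatch in the phase of $\chi$. Then $H_I$ is local in the field envelopes $\psi_a,\psi_b$, and the Heisenberg equations are \cite{q20}
\begin{align}
(\partial_z+v_a^{-1}\partial_t)\psi_a&=gq\,\psi_b^\dagger,\nonumber\\
(\partial_z+v_b^{-1}\partial_t)\psi_b^\dagger&=g\bar q\,\psi_a .\label{heis}
\end{align}
The function $q$ is the product of $\chi(z)$ and the pump envelope at $t-z/v_p$, and the gain $g>0$ is proportional to the pump amplitude (or its square, for SFWM).

The phase matching function is flat if $v_a=v_b=v_p$ and $\chi$ is real. In retarded time the generator of (\ref{heis}) is then $\chi(z)$ times a fixed operator, so all commutators vanish. The conjecture of Ref.~\cite{qs14} is thus elementary in this formulation (see also \cite{donohue}).

From now on we assume that there is walk-off, and define
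\begin{align}
\beta&=\tfrac12(v_a^{-1}-v_b^{-1})>0, & \bar v^{-1}&=\tfrac12(v_a^{-1}+v_b^{-1}),\nonumber\\
x&=(t-z/\bar v)/\beta, & \delta&=(\bar v^{-1}-v_p^{-1})/\beta .
\end{align}
With $\psi=(\psi_a,\psi_b^\dagger)^T$ and Pauli matrices $\sigma_i$, Eq.~(\ref{heis}) becomes
\begin{align}
\partial_z\psi&=-\sigma_3\partial_x\psi+g\mathcal{Q}\psi,\label{dirac}\\
\mathcal{Q}&=\begin{pmatrix}0&q\\ \bar q&0\end{pmatrix},\quad q=\chi(z)\Amp(x+\delta z),\nonumber
\end{align}
where $\Amp$ is the pump envelope. Symmetric group velocity matching corresponds to $\delta=0$, and asymmetric matching to $\delta=\pm1$.

Let $U(z,z')$ be the propagator of (\ref{dirac}) on $L^2(\mathbb{R};\mathbb{C}^2)$, and let $U=U(L,0)$. We use the Bloch-Messiah decomposition \cite{braunstein} in the following form. The off-diagonal block $U_{ab}$ has singular values $\sinh r_n$, with $r_0\ge r_1\ge\cdots$. The eigenvalues of $UU^\dagger$ above one are $e^{2r_n}$, with eigenvectors $(f_n,\bar h_n)/\sqrt2$, where $f_n$ and $h_n$ are the output Schmidt modes. Up to the phase convention for the modes, the JSA of Ref.~\cite{qs14} is $J=\sum_nr_nf_n(\omega_a)h_n(\omega_b)/2\pi$. The mean number of pairs and the Schmidt number are
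\begin{equation}
N=\sum_n\sinh^2r_n,\qquad K=\frac{N^2}{\sum_n\sinh^4r_n}.
\end{equation}

\section{Summing the Magnus expansion for factorable sources}\label{sec:fact}
\noindent In the coordinates $x_\pm=z\pm x$, Eq.~(\ref{dirac}) reads $\partial_+\psi_a=gq\psi_b^\dagger/2$ and $\partial_-\psi_b^\dagger=g\bar q\psi_a/2$. The first order JSA is therefore proportional to the Fourier transform of $q$, and is factorable when
\begin{equation}
gq/2=G\,F_a(x_-)F_b(x_+).
\end{equation}
We take $F_a$ and $F_b$ normalized and nonzero, so that $G$ is the first order squeezing parameter. In this section only, $z$ ranges over the whole axis. The standard example has $\Amp(y)=e^{-y^2/2\ell^2}$ and $\chi=e^{-(1-\delta^2)z^2/2\ell^2}$, with $|\delta|<1$.

As in Ref.~\cite{reddy} we use accumulated intensities as coordinates, $dX=|F_a|^2dx_-$ and $dY=|F_b|^2dx_+$. Writing $\psi_a=F_a\,a$ and $\psi_b^\dagger=\bar F_b\,b$ gives
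\begin{equation}\label{square}
\partial_Ya=Gb,\qquad\partial_Xb=Ga,\qquad0\le X,Y\le1 .
\end{equation}
Let $T(G)$ map the inputs $a(X,0),b(0,Y)$ to the outputs $a(X,1),b(1,Y)$. Iterating (\ref{square}) shows that $T$ is entire in $G$ and that $T-1$ is compact. The Magnus terms, acting on the fields by commutation, are the Taylor coefficients of $\Omega(G)=\ln T(G)$.

\emph{The eigenvalues of $\Omega(G)$ are $\pm G$ and, twice each, $\pm i\mu_n$, where}
\begin{equation}\label{mun}
\mu_n=\pi n-\sqrt{\pi^2n^2-G^2},\qquad n=1,2,\ldots
\end{equation}
\emph{Its eigenvectors are given by (\ref{evec}) and (\ref{kp}) below. The Magnus series converges in operator norm for $|G|<\pi$ and diverges for $|G|>\pi$. The same holds for FC with $G$ replaced by $iG$.}

To prove this, suppose that the output equals $e^{i\vartheta}$ times the input. Multiply (\ref{square}) by $e^{-i(kX+k'Y)}$, with $k,k'\in\vartheta+2\pi\mathbb{Z}$, and integrate over the square. The boundary terms cancel, leaving $ik'\hat a=G\hat b$ and $ik\hat b=G\hat a$ for the Fourier coefficients. These exponentials are complete, so a nonzero solution requires $kk'=-G^2$ for some such pair. Conversely, any pair with $kk'=-G^2$ and $k-k'\in2\pi\mathbb{Z}$ gives a plane wave solution of (\ref{square}). Its input
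\begin{equation}\label{evec}
\big(Ge^{ikX},\ ik'e^{ik'Y}\big)
\end{equation}
is an eigenvector of $T$ with eigenvalue $e^{ik'}$. The possible pairs $(k,k')$ are
\begin{gather}
\pm(iG,iG),\qquad\pm(2\pi n-\mu_n,-\mu_n),\nonumber\\
\pm(-\mu_n,2\pi n-\mu_n).\label{kp}
\end{gather}
For small $G$ the normalized vectors (\ref{evec}) differ from an orthonormal Fourier basis by $O(G/n)$, or $O(G)$ for the first two. These differences are square summable, so the vectors form a Riesz basis. They therefore determine $\Omega(G)$, and with it every Magnus term.

For complex $|G|<\pi$ we have $|\mu_n|<\pi$, so the spectrum of $T$ avoids $(-\infty,0]$. The principal logarithm of $T$ is then analytic in this disk, and its Taylor series converges there. Suppose the series converged in a larger disk. We could then continue the eigenvalue equation for $-i\mu_1$ around the branch point $G=\pi$ and back to small $G$. This would give $\Omega(G)$ the eigenvalue $-i(2\pi-\mu_1)$ for arbitrarily small $G$, contradicting $\Omega(0)=0$. Finally, in FC the second equation in (\ref{square}) changes sign, which after $b\to ib$ amounts to $G\to iG$. This completes the proof.

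For comparison, the general criterion that the norm of the generator integrate to less than $\pi$ \cite{moan}, used in Ref.~\cite{lipfert}, guarantees only $G<\frac\pi2(1-\delta^2)^{1/4}$ for the Gaussian example. Beyond $G=\pi$, or about 27 dB of nominal squeezing, a method other than the ME is needed.

\section{Time ordering in SPDC and SFWM at high gain}\label{sec:high}
\noindent We return to a finite length $L$, allow any $\delta$, and make two assumptions.
\begin{itemize}
\item The profile $\chi$ is smooth and nonzero on $[0,L]$, and $\ln|\chi|$ is concave.
\item The pump $\Amp$ is smooth and nonzero, has a bounded derivative, tends to zero at infinity, and satisfies $(\ln|\Amp|)''<0$.
\end{itemize}
This covers uniform and truncated Gaussian profiles, and Gaussian and sech pumps. Both phases may be arbitrary smooth functions, subject to the bound on the derivative. Below, $c$ and $c'$ are positive constants, and $\lesssim$ is an inequality up to such a constant. They depend on the source but not on $g\ge1$ or on the mode number.

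Let $Q=|q|$. To each path $x(z)$ with $|\dot x|\le1$, where the dot is $d/dz$, we assign the action
\begin{equation}\label{action}
S[x]=\int_0^LQ(z,x(z))\sqrt{1-\dot x^2}\,dz .
\end{equation}
Both ends of the path are free. In Appendix \ref{app:path} we show that the action has a unique maximizer $\gamma(z)$. Writing $S=S[\gamma]$, we also show that
\begin{equation}\label{gap}
S-S[x]\ge c\min\Big(1,\ \sup_z|x-\gamma|^2\Big).
\end{equation}
With $H(z,x,p)=\sqrt{Q^2+p^2}$, and subscripts denoting partial derivatives, $\gamma$ solves
\begin{equation}\label{ray}
\dot\gamma=-H_p,\quad\dot p=H_x,\quad p(0)=p(L)=0 .
\end{equation}
Deviations $(\delta x,-\delta p)$ from this path evolve with a ray matrix of unit determinant,
\begin{equation}\label{abcd}
\frac{d}{dz}\begin{pmatrix}A&B\\C&D\end{pmatrix}=
\begin{pmatrix}-H_{px}&H_{pp}\\-H_{xx}&H_{px}\end{pmatrix}\begin{pmatrix}A&B\\C&D\end{pmatrix},
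\end{equation}
equal to the identity at $z=0$. Its four entries are positive at $z=L$ (Appendix \ref{app:path}). Using those values we define $\theta>0$ and a Gaussian kernel by
\begin{gather}
\cosh^2\theta=AD,\\
\Ker(\xi,\xi')=\frac{1}{\sqrt{2\pi B}}\exp\Big(-\frac{D\xi^2-2\xi\xi'+A\xi'^2}{2B}\Big).\label{kernel}
\end{gather}
We can now state the main result.

\emph{At every gain, $r_0\le gS$. Rescale the output and input unitarily to the variables $\xi=\sqrt g(x-\gamma(L))$ and $\xi'=\sqrt g(x'-\gamma(0))$. Then as $g\to\infty$}
\begin{equation}\label{main1}
e^{-gS}U_{ab}\to\tfrac12e^{i\phi}\Ker
\end{equation}
\emph{in Hilbert-Schmidt norm, with $\phi$ a constant. For each fixed $n$,}
\begin{equation}\label{main2}
r_n=gS-\big(n+\tfrac12\big)\theta+O(g^{-1/2}).
\end{equation}
\emph{Up to phases and an $L^2$ error $O(g^{-1/2})$, both $f_n$ and $h_n$ equal the $n$th Hermite-Gauss function of $\xi/\xi_0$, where $\xi_0=(AB/CD)^{1/4}$. Moreover,}
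\begin{equation}\label{main3}
Ne^{-2gS}\to\frac{1}{8\sinh\theta},\qquad K\to\coth\theta .
\end{equation}

Note that $S$ and $\theta$ do not depend on the phases of the pump or of the poling. The proof has four steps.

\emph{Confinement to the path.} We use exponential weights in the manner of Agmon \cite{agmon}. Add an absorbing term $-g\Gamma\psi$ to (\ref{dirac}), with $\Gamma(z,x)\ge0$ bounded, and call the resulting propagator $U_\Gamma$. For any bounded real Lipschitz function $W(z,x)$, the field $\varphi=e^{-gW}\psi$ satisfies
\begin{align}
\frac{d}{dz}\|\varphi\|^2&=2g\langle\varphi,M\varphi\rangle,\label{energy}\\
M&=\mathcal{Q}-W_x\sigma_3-W_z-\Gamma.\nonumber
\end{align}
The eigenvalues of the matrix $M$ are $\pm H(z,x,W_x)-W_z-\Gamma$.

Let $V(z,x)$ be the largest action of a path from the entrance face to $(z,x)$. It is Lipschitz in $x$, as one sees by translating paths, and hence also in $z$. Extending a path with slope $\lambda$ gives $V_z+\lambda V_x\ge Q\sqrt{1-\lambda^2}$ almost everywhere, for every $|\lambda|\le1$. That is, $V_z\ge H(z,x,V_x)$. The choice $W=V$ thus makes $M\le0$, and so
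\begin{equation}
\|e^{-gV(z,\cdot)}U_\Gamma(z,0)\|\le1 .
\end{equation}
Taking $\Gamma=0$ and using $V(L,x)\le S$ proves $r_0\le gS$.

Let $\tilde V(z,x)$ be the largest action from $(z,x)$ to the exit face. The same argument for the adjoint equation gives $\|U(L,z)e^{-g\tilde V(z,\cdot)}\|\le1$. Put $s=x-\gamma(z)$, and suppose that $\Gamma$ vanishes for $|s|\le s_0/2$, with $s_0>0$ fixed. By (\ref{gap}), $V+\tilde V\le S-c$ on the support of $\Gamma$. Duhamel's formula $U-U_\Gamma=g\int dz\,U(L,z)\Gamma U_\Gamma(z,0)$ then yields
\begin{equation}\label{duhamel}
e^{-gS}\|U-U_\Gamma\|\lesssim ge^{-cg}.
\end{equation}

\emph{A smooth weight.} Let $R(z)$ solve
\begin{equation}\label{riccati}
\dot R=H_{xx}+2H_{px}R+H_{pp}R^2+\eta,\quad R(0)=0 .
\end{equation}
For $\eta=0$ the solution is $-C/A$, and $A>0$ on $[0,L]$ by Appendix \ref{app:path}. We can therefore fix $\eta>0$ so small that $R$ exists on $[0,L]$ and $-C/A<R<0$ at $z=L$.

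Along $\gamma$ write $m=H$ and $\kappa=Q/m=\sqrt{1-\dot\gamma^2}>0$. Choose a smooth cutoff $0\le\zeta(s)\le1$ of compact support, equal to one for $|s|\le1$, and take
\begin{equation}
W=\int_0^zQ\kappa\,dz'+\zeta(s)\big(ps+\tfrac12Rs^2\big).
\end{equation}
Then $W=0$ at the entrance face and $W=S+\zeta Rs^2/2\le S$ at the exit face. Equations (\ref{ray}) and (\ref{riccati}) give
\begin{equation}\label{hj}
H(z,x,W_x)-W_z=-\tfrac12\eta s^2+O(s^3).
\end{equation}
Choose $s_0<1$ so that this is at most $-\eta s^2/4$ for $|s|\le s_0$. Choose $\Gamma$ smooth, zero for $|s|\le s_0/2$, and so large for $|s|\ge s_0$ that $M\le-1$ there.

We now make two unitary changes. First we multiply $\varphi$ by $\exp(-i\sigma_3\zeta\arg q/2)$, which makes $q$ positive for $|s|\le1$. Second we write $\varphi=(u,w)$ in the real orthonormal eigenbasis of the matrix $Q\sigma_1-p\sigma_3=m(\kappa\sigma_1+\dot\gamma\sigma_3)$ on $\gamma$, with $u$ belonging to the eigenvalue $+m$. At both faces that eigenvector is $(1,1)/\sqrt2$. In the variables $(z,s)$ we obtain
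\begin{equation}\label{frame}
\partial_z\varphi=-\begin{pmatrix}0&\kappa\\ \kappa&-2\dot\gamma\end{pmatrix}\partial_s\varphi+gM\varphi+\mathcal{Y}\varphi .
\end{equation}
The matrix $\mathcal{Y}$ collects the derivatives of the two unitaries. It is smooth, bounded, anti-Hermitian, and independent of $g$. The propagator $\tilde U(z,z')$ of (\ref{frame}) is a contraction. Apart from the two unitaries,
\begin{equation}\label{back}
e^{-gS}U_\Gamma=e^{g\zeta R(L)s^2/2}\,\tilde U(L,0).
\end{equation}

Label the components $u,w$ by $0,1$, and expand
\begin{equation}
M=\text{diag}(0,-2m)+sM^{(1)}+s^2M^{(2)}+O(s^3).
\end{equation}
In this basis $(\sigma_1)_{01}=-\dot\gamma$ and $(\sigma_3)_{01}=\kappa$, so
\begin{equation}
b\equiv M^{(1)}_{01}=-\dot\gamma Q_x-\kappa R .
\end{equation}
Comparing (\ref{hj}) with second order perturbation theory for the upper eigenvalue gives
\begin{equation}\label{coeff}
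M^{(1)}_{00}=0,\qquad M^{(2)}_{00}+\frac{b^2}{2m}=-\frac\eta2 .
\end{equation}
For $|s|\le s_0$ the two eigenvalues of $M$ are at most $-\eta s^2/4$ and $-c$, and its eigenvectors differ from the basis vectors by $O(s)$. Hence at every point
\begin{equation}\label{coerc}
-\varphi^\dagger M\varphi\ge c\big(|w|^2+\rho|\varphi|^2\big),\quad\rho=\min(s^2,1).
\end{equation}

\emph{The Gaussian limit.} This step is a version of the diffusion limit of the telegraph equation \cite{kac}. Put $\epsilon=g^{-1/2}$ and $s=\epsilon\xi$, and insert $\varphi=(u,\epsilon w_1+\epsilon^2w_2)$ in (\ref{frame}). The terms of order $\epsilon^{-1}$ in the second component cancel if
\begin{equation}
w_1=(b\xi-\kappa\partial_\xi)u/2m .
\end{equation}
The terms of order one in that component are canceled by the choice of $w_2$, which enters them only as $-2mw_2$. The terms of order one in the first component cancel if
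\begin{align}
\partial_zu&=\Big[\frac{(b\xi-\kappa\partial_\xi)^2}{2m}+M^{(2)}_{00}\xi^2+\mathcal{Y}_{00}\Big]u\label{limit}\\
&=\Big[\frac{H_{pp}}2\partial_\xi^2+\frac\nu2(\xi\partial_\xi+\partial_\xi\xi)-\frac\eta2\xi^2+\mathcal{Y}_{00}\Big]u .\nonumber
\end{align}
Here $\mathcal{Y}_{00}$ is evaluated on $\gamma$ and is imaginary, and $\nu=H_{px}+RH_{pp}$. We have used (\ref{coeff}), $H_{pp}=\kappa^2/m$, and $H_{px}=\dot\gamma\kappa Q_x/m$.

Let $\Pro(z,z')$ be the propagator of (\ref{limit}), which is also a contraction. It preserves the class $\mathcal{G}$ of polynomials times $e^{-\lambda\xi^2/2}$ with $\lambda>0$, because $\dot\lambda=\eta+2\nu\lambda-H_{pp}\lambda^2$ keeps $\lambda$ positive and bounded. The span of $\mathcal{G}$ is dense in $L^2$. For initial data in $\mathcal{G}$ our ansatz solves (\ref{frame}) with an $L^2$ residual $O(\epsilon)$. Since $\tilde U$ is a contraction, for each $u\in\mathcal{G}$
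\begin{equation}\label{strong}
\tilde U(z,z')(u,0)=(\Pro(z,z')u,0)+O(\epsilon),
\end{equation}
uniformly in $z'\le z$. The adjoint of (\ref{frame}), solved backward, differs only in the signs of the derivative term and of $\mathcal{Y}$. Thus (\ref{strong}) also holds for $\tilde U^\dagger$ and $\Pro^\dagger$.

To find $\Pro$, set $u=\exp(\int\mathcal{Y}_{00}dz-R\xi^2/2)f$. By (\ref{riccati}),
\begin{equation}
\partial_zf=\tfrac12\big[H_{pp}\partial_\xi^2+H_{px}(\xi\partial_\xi+\partial_\xi\xi)+H_{xx}\xi^2\big]f .
\end{equation}
Substitution using (\ref{abcd}) shows that (\ref{kernel}), with the entries evaluated at $z$, solves this equation. It tends to $\delta(\xi-\xi')$ as $z\to0$. Hence, up to a constant phase,
\begin{equation}\label{PK}
e^{R(L)\xi^2/2}\,\Pro(L,0)=\Ker .
\end{equation}
The inequality $R(L)>-C/A$ makes the Gaussian kernel of $\Pro(L,0)$ square integrable, so this operator is compact.

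\emph{Passing to the Schmidt decomposition.} Convergence on fixed input pulses is not enough, since other modes might carry a finite share of the photons. Appendix \ref{app:unif} excludes this by proving
\begin{gather}
\|\tilde U(L,0)-\Pro(L,0)\oplus0\|\to0,\label{normconv}\\
e^{r_n-gS}\lesssim e^{-c\min(n,g)},\label{decay}\\
\textstyle\sum_nr_n^2\lesssim g^3 .\label{crude}
\end{gather}
In the variable $\xi$ the multiplier in (\ref{back}) is bounded by one and converges strongly to $e^{R(L)\xi^2/2}$. The phase factors at the two faces converge strongly to constants. Because $\Pro(L,0)$ is compact, Eqs.~(\ref{duhamel}), (\ref{back}), (\ref{PK}) and (\ref{normconv}) imply that, in operator norm and up to constant phases of the two fields,
\begin{equation}\label{fullconv}
e^{-gS}U\to\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix}\Ker .
\end{equation}

Dilating $\xi$ by $\xi_0$ and $\xi'$ by $(BD/AC)^{1/4}$ turns $\Ker$ into Mehler's kernel, which has $A=D=\cosh\theta$ and $B=\sinh\theta$. The singular vectors of $\Ker$ are therefore Hermite-Gauss functions, and its singular values $e^{-(n+1/2)\theta}$ are nondegenerate.

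These singular vectors belong to $\mathcal{G}$. By (\ref{strong}) and its adjoint, the $n$th left singular vector, multiplied by $(1,1)/\sqrt2$, solves the eigenvalue equation of $e^{-2gS}UU^\dagger$ with eigenvalue $e^{-(2n+1)\theta}$ and error $O(\epsilon)$. By (\ref{fullconv}), for large $g$ a fixed neighborhood of this number contains just one point of the spectrum, namely the simple eigenvalue $e^{2(r_n-gS)}$. The spectral theorem now gives (\ref{main2}) and the statement about the modes.

Finally, (\ref{decay}) bounds the terms of $Ne^{-2gS}$ with $n<g$ by a summable sequence. For the others, $\sinh r\le re^r$ together with (\ref{decay}) and (\ref{crude}) gives
\begin{equation}
e^{-2gS}\sum_{n\ge g}\sinh^2r_n\lesssim g^3e^{-cg}\to0 .
\end{equation}
We may therefore take the limit term by term in $N$ and $K$, and summing the geometric series gives (\ref{main3}). Convergence of the Hilbert-Schmidt norm $\sqrt Ne^{-gS}$, combined with (\ref{fullconv}), gives (\ref{main1}). This completes the proof.

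The series for the JSA in Ref.~\cite{qs14} cannot reproduce (\ref{main2}) at any finite order. A truncation is a polynomial in $g$ whose first coefficient is a compact operator. If its degree exceeds one, it eventually violates $r_0\le gS$. If its degree is one, it predicts ratios $r_n/g$ that tend to zero with $n$, whereas the exact ratios tend to the same number $S$ for every $n$.

\section{High gain in broadly phase-matched processes}\label{sec:broad}
\noindent Consider first symmetric matching, $\delta=0$. Normalize the pump so that $|\Amp|$ has its maximum value of one at zero, and put $\ell^{-2}=-(\ln|\Amp|)''(0)$. Then $\gamma=p=0$ and $S=\int|\chi|dz$, while (\ref{abcd}) reduces to
\begin{equation}
\frac{d}{dz}\Big(|\chi|\frac{d\,\delta x}{dz}\Big)=\frac{|\chi|}{\ell^2}\,\delta x .
\end{equation}
For a uniform waveguide, $\chi=1$, we get $A=D=\cosh(L/\ell)$ and so $\theta=L/\ell$. If the pump amplitude is $e^{-t^2/2\tau^2}$, then $\ell=\tau/\beta$ and
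\begin{align}
r_n&=gL-\big(n+\tfrac12\big)\frac{\beta L}{\tau}+O(g^{-1/2}),\label{sym}\\
K&\to\coth\Big(\frac{L}{2\tau}\Big|\frac1{v_a}-\frac1{v_b}\Big|\Big).\label{Ksym}
\end{align}

A known spectrum provides a check. For $\Amp=\text{sech}(x/\ell)$ the generator of (\ref{dirac}) is a Zakharov-Shabat operator with eigenvalues $g-(n+\frac12)/\ell$ \cite{satsuma}, which describe the classical trapped modes \cite{sukh}. That operator is not normal, so its eigenvalues do not by themselves give the squeezing parameters. Equation (\ref{sym}) shows that, multiplied by $L$, they do so asymptotically.

Now compare with the first Magnus term. For an unchirped pump its kernel in $x_\pm$ is positive on a connected strip, so by the Perron-Frobenius theorem its largest singular value is nondegenerate. It thus predicts $K\to1$ for every $\beta>0$. The exact limit (\ref{Ksym}) is instead close to $\tau/\beta L$ when the phase matching is broad. For $\tau=5\beta L$ it is $5.07$, and the time-integrated autocorrelation $g^{(2)}=1+1/K$ of one beam tends to $1.20$ rather than $2$.

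The time ordering corrections therefore vanish for flat phase matching, but they are not uniformly small near it. For any nonzero walk-off they eventually change the mode structure qualitatively. The reason can be read from (\ref{main1}). Amplification confines the light to a time window that shrinks as $g^{-1/2}$, but it also widens the amplified band as $g^{1/2}$, so the time-bandwidth product stays finite. The first Magnus term keeps the mode shapes fixed and misses this balance.

Asymmetric matching can also be solved explicitly. Take $\delta=1$, $\chi=1$, and $|\Amp(y)|=e^{-y^2/2\ell^2}$ with $y=x+z$. Equations (\ref{ray}) conserve $H-p$. A ray that enters at $y_i$ with $p=0$ thus has $\dot y=2/(1+Q^2/Q_i^2)$, where $Q_i=|\Amp(y_i)|$. It leaves at the point $y_f$ given by
\begin{equation}\label{yf}
L=\frac12\int_{y_i}^{y_f}\Big(1+\frac{|\Amp(y)|^2}{Q_i^2}\Big)dy .
\end{equation}
The condition $p(L)=0$ requires $y_f=-y_i\equiv y_0$, so that
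\begin{equation}
L=y_0+\frac{\sqrt\pi}{2}\,\ell\,e^{y_0^2/\ell^2}\,\text{erf}(y_0/\ell).
\end{equation}
Differentiating (\ref{yf}) gives $A=dy_f/dy_i$, and the symmetry $(z,y)\to(L-z,-y)$ gives $D=A$. We find
\begin{align}
S&=2(L-y_0)e^{-y_0^2/2\ell^2},\nonumber\\
\cosh\theta&=1+2y_0(L-y_0)/\ell^2 .
\end{align}
For broad phase matching, $L\ll\ell$, this again gives $\theta\approx L/\ell$. For $L\gg\ell$ the limiting Schmidt number exceeds one by an amount asymptotic to $\ell^2/[8L^2\ln(L/\ell)]$, whereas for symmetric matching the excess is $2e^{-2L/\ell}$. The symmetric configuration is thus far better at high gain, in line with the trend found numerically in Ref.~\cite{kumar}.

\section{Conclusions}\label{sec:end}
\noindent We have taken the analysis of time ordering in pulsed SPDC and SFWM from third order to all orders in two regimes. For factorable sources, and for FC, the Magnus series has a closed form and converges exactly up to $|G|=\pi$. At high gain the Schmidt decomposition is fixed by one ray and its ray matrix. The squeezing parameters all grow at the same rate and keep a constant spacing $\theta$, so the Schmidt number tends to $\coth\theta$. Within the class considered, raising the pump power never leads to a single mode limit.

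The result has limits. Equation (\ref{main2}) is asymptotic, with an error constant that depends on $n$ and on the source, and we have no closed form at intermediate gain for sources that are not factorable. The model also neglects pump depletion, phase modulation and group velocity dispersion. Since the bandwidth grows as $\sqrt g$, the limit describes a real device only over the range of gains in which these effects remain small.

\appendix
\section*{Appendix}
\noindent In Appendix \ref{app:path} we establish the properties of the optimal path. In Appendix \ref{app:unif} we prove the three estimates that control all the Schmidt modes at once.

\section{The optimal path}\label{app:path}
\noindent Equations (\ref{ray}) are the stationarity conditions for (\ref{action}), with $p=-Q\dot\gamma/\sqrt{1-\dot\gamma^2}$. Solve them with $p(0)=0$ and any $\gamma(0)$. The solution exists on $[0,L]$, since $|\dot\gamma|<1$ and $\dot p=QQ_x/H$ is bounded. If $\gamma(0)$ is far to the left of the pump peak, then $Q_x>0$ along the whole ray and $p(L)>0$. Far to the right, $p(L)<0$. By continuity there is a ray $\gamma$ with $p(L)=0$.

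Consider any path with $\sup|\dot x|<1$. Parametrize it as $P(\lambda)=(x_+,x_-)$, $0\le\lambda\le1$, so that $Q\sqrt{x_+'x_-'}$ is constant. This constant is $S[x]$, and so $\ln S[x]$ equals
\begin{equation}
\mathcal{F}[P]=\int_0^1\Big(\ln Q(P)+\tfrac12\ln x_+'+\tfrac12\ln x_-'\Big)d\lambda .
\end{equation}
The functional $\mathcal{F}$ is concave. Let $P_*$ be the corresponding parametrization of $\gamma$. The first variation of $\mathcal{F}$ at $P_*$ is $1/S$ times that of the action, and so vanishes when the ends remain on the two faces. Only the remainders of the first order expansion about $P_*$ are left.

Put $\omega(t)=\min(t^2,|t|)$ and $y=x+\delta z$, and let $\Delta$ denote the difference between $P$ and $P_*$ at equal $\lambda$. We use $t-1-\ln t\ge c\,\omega(t-1)$, the concavity of $\ln|\chi|$, and $(\ln|\Amp|)''<0$ to obtain
\begin{equation}
\ln\frac{S}{S[x]}\ge c\int_0^1\big[\omega(\Delta x_+')+\omega(\Delta x_-')+\omega(\Delta y)\big]d\lambda .
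\end{equation}
The function $\omega$ is comparable to a convex function, so Jensen's inequality applies up to a constant. The first two terms then control the total variations of $\Delta z$ and $\Delta y$, and the third controls the mean of $|\Delta y|$. Since $\Delta z(0)=0$, they control $\sup|\Delta z|$ and $\sup|\Delta x|$. Moreover $|x-\gamma(z)|\le|\Delta x|+|\Delta z|$ at each point of the path. Thus $\ln(S/S[x])\ge c\,\omega(\sup|x-\gamma|)$, which gives (\ref{gap}). Paths with $\sup|\dot x|=1$ are included by applying this to $(1-t)x+t\gamma$ and letting $t\to0$.

By (\ref{gap}), the second variation of the action is strictly negative for every nonzero Lipschitz $\delta x$. For $\delta x=A(z)$, integration by parts shows that the contribution of $[0,z_0]$ is $-A(z_0)C(z_0)$. If $A(z_0)$ vanished, extending $\delta x$ by zero beyond $z_0$ would give a vanishing second variation. Hence $A>0$ on $[0,L]$, and taking $z_0=L$ gives $C(L)>0$. Finally, $d(B/A)/dz=H_{pp}/A^2>0$ gives $B>0$ for $z>0$, and $D=(1+BC)/A$ is positive at $z=L$.

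\section{Estimates uniform in the mode number}\label{app:unif}
\noindent We use a modified energy of the kind developed for kinetic equations by Dolbeault, Mouhot and Schmeiser \cite{dms}. We compute with smooth data, and the resulting bounds extend to $L^2$ by density. Define
\begin{equation}
Z=g\partial_s(g^2-\partial_s^2)^{-1},\qquad\Lambda=-\partial_sZ .
\end{equation}
The operator $\Lambda$ has Fourier symbol $gk^2/(g^2+k^2)$, and
\begin{equation}
\|Z\|\le\tfrac12,\quad0\le\Lambda\le g,\quad g\|Zu\|^2\le\langle u,\Lambda u\rangle .
\end{equation}
Let $\Dis=-g\langle\varphi,M\varphi\rangle$. Equation (\ref{coerc}) and the boundedness of $M\le0$ give
\begin{equation}
g\|w\|^2+g\langle\varphi,\rho\varphi\rangle+g\|M\varphi\|^2\lesssim\Dis .
\end{equation}
From (\ref{frame}), with $\mathcal{Y}$ contributing the last term,
\begin{align}
\frac{d}{dz}\text{Re}\langle w,Zu\rangle={}&-\kappa\langle u,\Lambda u\rangle+\kappa\langle w,\Lambda w\rangle\nonumber\\
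&+2\dot\gamma\,\text{Re}\langle w,\Lambda u\rangle\nonumber\\
&+g\,\text{Re}\langle(M\varphi)_1,Zu\rangle\nonumber\\
&+g\,\text{Re}\langle w,Z(M\varphi)_0\rangle\nonumber\\
&+O(\|\varphi\|^2).
\end{align}
The second and fifth terms are $O(\Dis)$. The third and fourth are $O(\Dis^{1/2}\langle u,\Lambda u\rangle^{1/2})$, and can be absorbed by half of the first at a cost $O(\Dis)$. Now set
\begin{equation}
E=\|\varphi\|^2+\lambda_0\,\text{Re}\langle w,Zu\rangle,
\end{equation}
with $\lambda_0>0$ a small constant. This lies between $\|\varphi\|^2/2$ and $2\|\varphi\|^2$. Using $d\|\varphi\|^2/dz=-2\Dis$, we find
\begin{equation}\label{hypo}
\frac{dE}{dz}\le c'\|\varphi\|^2-c\big(g\|w\|^2+\langle\varphi,\Ham\varphi\rangle\big),
\end{equation}
where $\Ham=\Lambda+g\rho$ acts on both components.

To prove (\ref{normconv}), work in the variable $\xi$. Take any sequence $g\to\infty$ and any unit inputs $\varphi_g(0)$. Passing to a subsequence, we may assume that they converge weakly to some $(u_0,w_0)$. Since $\Pro(L,0)$ is compact, it suffices to show that $\varphi_g(L)\to(\Pro(L,0)u_0,0)$ in norm along a further subsequence. The adjoint of (\ref{strong}) already gives weak convergence of the first component to $\Pro(L,0)u_0$.

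Integrating (\ref{hypo}) shows that there are points $z_g$ at which $g\|w\|^2+\langle\varphi_g,\Ham\varphi_g\rangle\lesssim1$. In the variable $\xi$, the symbol of $\Lambda$ is $k^2/(1+k^2/g)$ and $g\rho=\min(\xi^2,g)$. The functions $\varphi_g(z_g)$ thus have uniformly small tails in both $\xi$ and $k$, and are precompact by the Kolmogorov-Riesz criterion. Along a subsequence, $z_g\to z_*$ and $\varphi_g(z_g)\to(u_*,0)$. Equation (\ref{strong}), density, and the contraction property then give $\varphi_g(L)\to(\Pro(L,z_*)u_*,0)$ in norm. This limit must agree with the weak one, which proves (\ref{normconv}).

To prove (\ref{decay}), we first bound the min-max values of $\Ham$. For $0<\mu\le g/2$, let $P_s$ project on $|s|\le\sqrt{\mu/g}$ and $P_k$ on $|k|\le\sqrt{2g\mu}$, with $k$ again conjugate to $s$. Then
\begin{equation}
\Ham\ge\mu(1-P_s)+\mu(1-P_k).
\end{equation}
If $\langle\varphi,\Ham\varphi\rangle\le\mu\|\varphi\|^2/16$ on a subspace of dimension $j$, then $\|P_sP_k\varphi\|\ge\|\varphi\|/2$ there. Hence
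\begin{equation}
j/4\le\|P_sP_k\|_{\rm HS}^2=4\sqrt2\,\mu/\pi .
\end{equation}
The $j$th min-max value of $\Ham$ is therefore at least $c\min(j,g)$.

We now use the standard volume argument \cite{temam}. Take $n$ independent solutions of (\ref{frame}) and form their Gram determinant in the inner product defined by $E$. Its logarithmic derivative is the sum of $dE/dz$ over an $E$-orthonormal basis of their span. By (\ref{hypo}) and the min-max principle, this is at most $c'n-cn\min(n,g)$. The supremum over solutions of the factor by which volume grows is the product of the $n$ largest singular values. Taking $n$th roots, the $n$th singular value of $\tilde U(L,0)$ is $\lesssim e^{-c\min(n,g)}$. Equations (\ref{duhamel}) and (\ref{back}) then give (\ref{decay}).

To prove (\ref{crude}), cut the waveguide into $O(g)$ slabs of thickness $d\le1/(g\max Q)$. Expand the off-diagonal block of the propagator of one slab in powers of $g$. The term of order $2j+1$ is an integral over paths that reverse direction at $z_1<\cdots<z_{2j+1}$, and the displacement of such a path depends on $z_1$ with slope $\pm2$. Its kernel therefore vanishes for $|x-x'|>d$ and is bounded by $gQ_*(x)/[2(2j)!]$, where $Q_*(x)$ is the maximum of $Q$ in the slab within a distance $d$ of $x$. Log-concavity makes $Q_*$ decay exponentially. The squeezing parameters of a slab thus satisfy
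\begin{equation}
\sum_nr_n^2\le\sum_n\sinh^2r_n\lesssim g^2d\lesssim g .
\end{equation}
This also shows that $U_{ab}$ is Hilbert-Schmidt, as required for the decomposition in Section \ref{sec:eom}.

By Horn's inequality \cite{simon}, the product of the $n$ largest singular values is submultiplicative. The sequence $(r_n)$ of the whole waveguide is thus weakly majorized by the sum of the sequences of the slabs. Its $\ell^2$ norm is then at most the sum of their norms, which is $O(g^{3/2})$. This proves (\ref{crude}).

\end{document}
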